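\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\,\bar\otimes\,}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Local Observables in the Simplest Theory\\ of Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The worldsheet theory of a long string, defined by the exact $S$-matrix
$e^{is\ell_s^2/4}$, is widely believed to have no local observables. We prove
that it has a complete set of them. Every causal diamond larger than a fixed
multiple of the string length carries an algebra of bounded operators which
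commute exactly with everything at spacelike separation and create a dense set
of states from the vacuum. Diamonds of zero proper size carry no observables.
The result holds for any number of transverse bosons, and more generally for
the $T\bar T$ dressing of any pair of chiral algebras that embed in the even
part of a free fermion theory.
\end{abstract}

\tableofcontents

\section{Introduction and Summary}

It is hard to say precisely how much locality survives in quantum gravity. A
good place to ask is a model whose scattering is known exactly. Dubovsky,
Flauger and Gorbenko \cite{DFG} found one on the worldsheet of an infinitely
long string. Its $D-2$ massless bosons scatter with the phase
$e^{is\ell_s^2/4}$, so that the full $S$-matrix is
\be\label{S}
S=e^{i\kappa PQ}\,,\qquad \kappa=\ell_s^2\,,
\ee
where $P$ and $Q$ are the total energies of right- and left-movers. The model
has a time delay that grows with energy and a Hagedorn temperature. Its authors
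also argued that it has no local off-shell observables, while stressing that
their arguments were not a proof.

The phase (\ref{S}) has since been identified with the $T\bar T$ deformation
\cite{SZ,CNST} and with the effect of flat space Jackiw--Teitelboim gravity
\cite{DGM}. The operators that deform the local fields of the original theory
behave non-locally \cite{Cardy,AB,CNS}. However, this does not exclude other
operators. Whether theories with such phases contain any observable localized
in a bounded region has remained open; see \cite{SCN} for a recent account.

In this paper we settle the question for (\ref{S}). Local observables exist.
There is a number $c$, depending only on the number of flavors, such that the
operators localized in any causal diamond of proper size at least $c\,\ell_s$
create a dense set of states from the vacuum. Their spacelike commutators vanish
exactly, at finite $\ell_s$ and on states of arbitrary energy.

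In section~\ref{sec:algebras} we recall how the $S$-matrix fixes the observables
in a wedge, and hence in a diamond, and we state the theorem. The strategy of
the proof is to excite the vacuum in the middle of a large diamond and to show
that no measurement outside it can reliably detect the excitation. The
excitation can then be reproduced, to good accuracy, by an operator localized
exactly inside.

There are two obstacles. At high energies the time delay hides a long piece of
string inside the diamond. In section~\ref{sec:count} we count its states and
find at most Hagedorn growth, which is harmless if the diamond is large in
string units. At low energies infinitely many massless modes are correlated
across the diamond. In section~\ref{sec:soft} we remove them by rotating them
into an auxiliary system that does not gravitate. Section~\ref{sec:local}
completes the proof. It also shows that nothing is localized on a null segment,
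where the free theory has its chiral fields.

Let us describe the closest earlier work. The wedge algebras for (\ref{S}) were
constructed by Dybalski and Tanimoto \cite{DT}, using the warped convolutions of
\cite{BLS}, and put in the form used here by Tanimoto \cite{T}. They reappear in
the description of gravitational scrambling \cite{PT}. Both \cite{DT} and
\cite{T} leave the existence of local observables as an open problem. The method
of deducing existence from a count of states, known as modular nuclearity, comes
from \cite{BDL,BL}. It was carried out for massive integrable models in
\cite{L,AL}, and section~\ref{sec:count} builds on that approach. Those results
need a mass gap and an amplitude that stays bounded slightly beyond the physical
strip. Both conditions fail for (\ref{S}). In the negative direction, Lechner
and Scotford \cite{LS} proved that the massive version of (\ref{S}) has no
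observables on null segments. Our statement about null segments is an easy
massless analogue of theirs.

\section{From the Exact $S$-Matrix to Local Algebras}\label{sec:algebras}

We use the coordinates $u=t-x$ and $v=t+x$. The asymptotic right-movers are
described by a M\"obius covariant net of von Neumann algebras $\B_R(I)$, labeled
by intervals of the $u$ axis and acting on its vacuum Hilbert space $K_R$. The
left-movers are described in the same way by $\B_L$ and $K_L$. We identify
$K_R\ot K_L$ with the space of $out$-states. All vacua are denoted by $\Om$, and
$\omega=\langle\Om,\cdot\,\Om\rangle$. The unitary $U(a,b)=e^{iaP+ibQ}$ shifts
$(u,v)$ by $(a,b)$, and $H=P+Q$.

Conjugation by $S$ turns $out$-fields into $in$-fields. It translates a
right-mover by $\kappa Q\geq0$ and a left-mover by $\kappa P\geq 0$, which is
the time delay. The wedge $u<0<v$ contains outgoing right-movers and incoming
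left-movers, so its algebra is
\be\label{M}
M=\{\,x\ot1,\ S(1\ot y)S^*\ :\ x\in\B_R(\R_-),\ y\in\B_L(\R_+)\,\}''\,.
\ee
There is no freedom here. Any asymptotically complete local theory with these
scattering data, Haag duality and the Bisognano--Wichmann property has this
wedge algebra. Conversely, the scattering theory of $M$ is asymptotically
complete and returns $S$ \cite{DT,T}.

Let $\Delta$ and $J_0$ be the modular operator and conjugation at $\kappa=0$, so
that $\Delta^{it}$ are the boosts. Then for every $\kappa\geq 0$ the modular
operator of $(M,\Om)$ is $\Delta$, and
\be\label{mod}
J=SJ_0\,,\qquad
M'=\{\,S(x'\ot1)S^*,\ 1\ot y'\ :\ x'\in\B_R(\R_-)',\ y'\in\B_L(\R_+)'\,\}''\,.
\ee
This is known \cite{BLS,T}, but we give the argument because we also need it for
fermions. The two sets of generators commute, since time delays are positive.
The operator $(x\ot1)S(1\ot y)S^*$ maps $\Om$ to $x\Om\ot y\Om$, and its adjoint
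maps $\Om$ to $S(x^*\Om\ot y^*\Om)$. The same is true of
$(1\ot y')S(x'\ot1)S^*$, with primes added. So $\Om$ is cyclic for $M$ and $M'$,
and their Tomita operators extend $SJ_0\Delta^{1/2}$ and $SJ_0\Delta^{-1/2}$.
These two operators are adjoint to each other, because $S$ commutes with boosts
and $J_0SJ_0=S^*$. The Tomita operators are also adjoint to each other, so both
extensions are equalities, and $M'=JMJ$ gives (\ref{mod}). Finally $M$ is a
factor, because $\Om$ is the only boost invariant vector.

A diamond $O=(u_1,u_2)\times(v_1,v_2)$ has proper size
$|O|=\sqrt{(u_2-u_1)(v_2-v_1)}$. Its spacelike complement consists of two
wedges, and the observables localized in $O$ are the operators commuting with
both,
\be\label{A}
\A(O)=\big(\,U(u_1,v_2)MU(u_1,v_2)^*\ \vee\ U(u_2,v_1)M'U(u_2,v_1)^*\,\big)'\,.
\ee
Here $\vee$ denotes the generated von Neumann algebra. These algebras are
Poincar\'e covariant, increase with $O$, and commute at spacelike separation.
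The vacuum is separating for them. The question is whether they contain anything
besides constants.

To specify the chiral algebras, take $n\geq2$ complex chiral fermions $\psi(g)$,
linear in $g\in L^2(\R,\mathbb C^n)$. They anticommute with each other and obey
$\|\psi(g)\|=\|g\|$. Let $F$ be their Fock space and $\Gamma$ the fermion
parity. Let $\F(I)$ and $\F^t(I)$ be the von Neumann algebras generated by
$\psi(g)$ and by $\psi(g)\Gamma$, with $g$ supported in $I$. They have the same
even part $\E(I)$. We use the following standard facts.
\begin{itemize}
\item One has $\F(-\infty,a)'=\F^t(a,\infty)$. The modular group
$\Delta_1^{it}$ of $\F(\R_-)$ acts by dilations. Its modular conjugation maps
$\psi(g)^*$ to a fixed multiple of $\psi(g(-\,\cdot))\Gamma$ \cite{W}.
\item On the even subspace $K\subset F$, the net $\E$ is the vacuum
representation of the $so(2n)$ current algebra at level one \cite{Bo}. It is
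split and strongly additive \cite{Lo}. In particular, an operator on $K$ that
commutes with $\E(-\infty,a)$ and $\E(b,\infty)$ lies in $\E(a,b)$.
\end{itemize}

\medskip\noindent{\bf Theorem.} {\it Let $\B_R$ and $\B_L$ be non-trivial
M\"obius covariant subnets of $\E$, and let $\kappa=\ell_s^2>0$. There is a
finite constant $c$, depending only on $n$, such that $\A(O)\Om$ is dense in
$K_R\ot K_L$ whenever $|O|\geq c\,\ell_s$. If $u_1=u_2$ or $v_1=v_2$ in}
(\ref{A}), {\it then $\A(O)=\mathbb C1$.}
\medskip

The long string is the special case in which both subnets are generated by $D-2$
of the currents $\partial X^i\propto\ :\!\psi_i^*\psi_i\!:$. The fermions are
only a tool, useful because they are bounded operators.

\section{Counting States Behind the Time Delay}\label{sec:count}

Rescaling $u$ and $v$ by a common factor $\rho$ maps the theory to the one with
coupling $\rho^2\kappa$. So instead of enlarging the diamond we keep it fixed
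and take $\kappa$ small. We write $O_r=(-r,r)^2$ and work with $O_2$.

In this section and the next the Hilbert space is $F\ot F$, with parities
$\Gamma_R=\Gamma\ot1$ and $\Gamma_L=1\ot\Gamma$. Chiral operators act on the
first factor unless stated otherwise. We define $M$ by (\ref{M}) with
$x\in\F(\R_-)$ and $y\in\F^t(\R_+)$. The derivation of (\ref{mod}) is unchanged.
If $\Sigma$ exchanges the two factors, it gives $M'=\Sigma M\Sigma$ and
$\Sigma\Delta\Sigma=\Delta^{-1}$. The two wedges outside $O_2$ have the algebras
\[
N=U(-2,2)\,M\,U(-2,2)^*\subset M\,,\qquad \bar N=\Sigma N\Sigma\subset M'\,.
\]
Let $\mathcal C$ be the von Neumann algebra generated by the elements of $N$ and
$\bar N$ that commute with both parities. Fix a unitary $w\in\E(-2,0)$ and
compare the state it creates with the vacuum,
\[
\varphi(X)=\langle w\Om,Xw\Om\rangle-\langle\Om,X\Om\rangle\,.
\]
The goal of these two sections is to prove
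\be\label{goal}
\lim_{\kappa\to0}\|\varphi\|_{\mathcal C}=0\,,
\ee
where $\|\varphi\|_{\mathcal C}$ is the supremum of $|\varphi|$ over the unit
ball of $\mathcal C$. This is beyond perturbation theory. At every $\kappa$ that
ball contains operators of arbitrarily high energy, as well as joint
measurements in the two wedges.

For now we exclude the distant modes. Take $\Lambda=2^{j_0}-1$ with an integer
$j_0\geq4$, and set
\[
M_\Lambda=M\cap\big(\F^t(-\infty,-\Lambda)\ot1\big)'\,,\qquad
N_\Lambda=N\cap M_\Lambda\,,\qquad \bar N_\Lambda=\Sigma N_\Lambda\Sigma\,.
\]
In this section the constants $C$ depend only on $n$ and $\Lambda$.

\subsection{Annihilating a particle}

For $x\in M$ put $\hat x=\Delta^{1/4}x\Om$. Modular theory gives
$\|\hat x\|\leq\|x\|$ and $J\hat x=\widehat{x^*}$. Since $\Delta^{1/4}$ is a
Euclidean rotation by a right angle, it turns a spatial translation into a
Boltzmann factor,
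\be\label{damp}
\Delta^{1/4}U(-2,2)x\Om=e^{-2H}\hat x\,.
\ee
We want to know how many particles $e^{-H}\hat x$ can contain.

Let $G$ belong to the Hardy space of the upper half plane, so that $\psi(G)$ is
an annihilation operator. Such a function is square integrable along every ray
in that half plane, with a uniform bound. Define
$G^\flat(u)=e^{-i\pi/4}G(-iu)$ for $u<0$, and zero for $u>0$. Continuing the
dilations analytically, we find
\[
\Delta_1^{1/4}\psi(G^\flat)\Delta_1^{-1/4}=\psi(G\one_{\R_-})\,,\qquad
\Delta_1^{-1/4}\psi(G^\flat)\Delta_1^{1/4}=-i\,\psi(G(-\,\cdot)\one_{\R_-})\,.
\]
With $\theta(x)=\Gamma_Rx\Gamma_R$, it follows that
\be\label{lr}
\psi(G\one_{\R_-})\,\hat x=\big(\psi(G^\flat)x\big)^\wedge\,,\qquad
S\psi(G\one_{\R_+})S^*\,\hat x=-\big(\theta(x)\psi(G^\flat)\big)^\wedge\,.
\ee
The first identity is immediate. For the second, write
$(x\psi(G^\flat))^\wedge=J(\psi(G^\flat)^*x^*)^\wedge$ and use $J=SJ_0$. This
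gives a fixed multiple of $S\psi(G\one_{\R_+})S^*\Gamma_R\hat x$. Setting $x=1$
and using $\psi(G)\Om=0$ shows that the multiple is $-1$.

For a pair $\mathbf g=(g,g')$ of functions supported in $\R_-$, define a map on
$M$ by
\[
D(\mathbf g)x=\psi(g)x-\theta(x)\psi(g')\,.
\]
Its norm is at most $\|\mathbf g\|\equiv\|g\|+\|g'\|$, and any two such maps
anticommute. Call a pair {\it distant} if it has the form $(g,g)$ with $g$
supported in $(-\infty,-\Lambda)$. Distant pairs annihilate $M_\Lambda$.
Therefore, for $x\in M_\Lambda$, the operator
$D(\mathbf g_1)\cdots D(\mathbf g_k)x$ depends on each $\mathbf g_i$ only modulo
distant pairs.

Now let $\alpha(f)$ be the particle annihilation operator, taken to be linear in
$f\in L^2(\R_+,\mathbb C^n)$. Then
\be\label{G}
\alpha(f)e^{-H}=e^{-H}\psi(G)\,,\qquad
G(z)=\int_0^\infty\frac{dp}{\sqrt{2\pi}}\,f(p)\,e^{ip(z+i)}\,,\qquad
|G(z)|\leq\frac{\|f\|}{\sqrt{1+{\rm Im}\,z}}\,.
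\ee
Fix an energy $E$ and suppose $\kappa\leq\kappa_0$, with $\kappa_0$ to be chosen
below. Let $\chi_E$ project onto $Q\leq E$. There the time delay is at most
$\tau=\kappa_0E$. At each value of $Q$ we split the $u$ axis,
\[
\psi(G)=\psi\big(G\one_{(0,\kappa Q)}\big)
+\psi\big(G\one_{\R\setminus(0,\kappa Q)}\big)\equiv B(G)+Y(G)\,.
\]
All the operators $B$ and $Y$ commute with $Q$ and anticommute with each other.
The first term acts on the piece of string hidden by the time delay. For it we
simply use $\|\chi_EB(G)\|\leq\|G\|_{L^2(0,\tau)}$.

The second term is the value at $\sigma=\kappa Q$ of
\[
Y_\sigma(G)=\psi(G\one_{\R_-})+S\psi\big(G(\cdot+\sigma)\one_{\R_+}\big)S^*\,.
\]
For a number $\sigma$, equation (\ref{lr}) says that
\[
Y_\sigma(G)\hat x=\big(D(\mathbf g(\sigma))x\big)^\wedge\,,\qquad
\mathbf g(\sigma)=\big(G^\flat,\,G(\cdot+\sigma)^\flat\big)\,.
\]
Suppose that $\mathbf g(\sigma)=\sum_lc_l(\sigma)\mathbf e_l$ modulo distant
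pairs, with pairs $\mathbf e_l$ that do not depend on $\sigma$, and put
\[
\nu(f)=\|G\|_{L^2(0,\tau)}
+\sum_l\ \sup_{0\leq\sigma\leq\tau}|c_l(\sigma)|\ \|\mathbf e_l\|\,.
\]
We claim that for $x\in M_\Lambda$
\be\label{product}
\|\alpha(f_1)\cdots\alpha(f_k)\,\chi_Ee^{-H}\hat x\|
\leq\nu(f_1)\cdots\nu(f_k)\,\|x\|\,.
\ee
To see this, expand $\prod_i(B(G_i)+Y(G_i))$ and move all factors of $B$ to the
left. In the product of the $Y$'s replace $\kappa Q$ by a step function
$\sigma(Q)$ with values in $[0,\tau]$. Acting on $\hat x$, a product of $m$
factors then gives
\[
\sum_{l_1,\dots,l_m}c^{(1)}_{l_1}(\sigma(Q))\cdots c^{(m)}_{l_m}(\sigma(Q))\,
\big(D(\mathbf e_{l_1})\cdots D(\mathbf e_{l_m})x\big)^\wedge\,,
\]
which we bound term by term. Since $Y_\sigma(G)$ is norm continuous in $\sigma$,
the bound survives as $\sigma(Q)\to\kappa Q$ uniformly on $Q\leq E$. Summing the
expansion gives (\ref{product}).

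\subsection{The Hagedorn bound}

Next we estimate $\nu$. Subtract from $\mathbf g(\sigma)$ the distant pair made
from $G^\flat\one_{(-\infty,-\Lambda)}$. As functions of $r=-u$, and up to a
constant phase, the two components become $\gamma(r,0)$ and $\gamma(r,\sigma)$,
where
\[
\gamma(r,\sigma)=G(\sigma+ir)-G(ir)\one_{r>\Lambda}\,.
\]
Divide the $r$ axis into the intervals $I_j=[2^j-1,2^{j+1}-1)$, $j\geq0$, with
midpoints $r_j$. Consider the regions
\[
Z_j=\{\,\sigma+ir\ :\ 0\leq\sigma\leq\tau,\ r\in\mathbb C,\ |r-r_j|\leq2^j\,\}\,.
\]
The region $Z_j$ lies a distance $2^{j-1}$ above the line ${\rm Im}\,z=-1$.
Cover it by at most $C(1+\tau2^{-j})$ discs of radius $2^{j-3}$ with centers
$z_{jk}\in Z_j$. By (\ref{G}) and Cauchy's estimate on the discs of twice this
radius,
\[
G(z)=2^{-j/2}\sum_{m\geq0}2^{-m}\lambda_{jkm}(f)
\Big(\frac{z-z_{jk}}{2^{j-3}}\Big)^m\,,
\]
where the $\lambda_{jkm}$ are linear maps into $\mathbb C^n$ of norm at most
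$C$. Put $\rho_j^2=\sum_{k,m}2^{-m}|\lambda_{jkm}(f)|^2$. The Cauchy--Schwarz
inequality gives
\[
\sup_{Z_j}|G|\leq C2^{-j/2}\rho_j\,,\qquad
\sup_{Z_j}|G'|\leq C2^{-3j/2}\rho_j\,,\qquad
\|G\|_{L^2(0,\tau)}\leq C\rho_0\,.
\]
Hence the restriction of $\gamma(\cdot,\sigma)$ to $I_j$ extends analytically to
$|r-r_j|\leq2^j$, where
\[
|\gamma|\leq C2^{-j/2}\epsilon_j\rho_j\,,\qquad
\epsilon_j=\min\big(1,(1+\tau)2^{-j}\big)\,.
\]
For $j\geq j_0$ the factor $\epsilon_j$ comes from the subtraction and the bound
on $G'$. For $j<j_0$ it is at least $2^{-j_0}$ and costs only a constant.

As the $\mathbf e_l$ we take the monomials $((r-r_j)/2^{j-1})^m\one_{I_j}$ in
each flavor and component. Their norms are at most $2^{j/2}$, and the Taylor
coefficients of $\gamma$ are at most $C2^{-m}2^{-j/2}\epsilon_j\rho_j$. So
\[
\nu(f)\leq C\sum_j\epsilon_j\rho_j\leq\|Tf\|\,,\qquad
Tf=C'\big(2^{j/2}\epsilon_j\,2^{-m/2}\lambda_{jkm}(f)\big)_{jkm}\in\ell^2\,.
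\]
Let $s_i$ be the singular values of $T$, and fix $q=1/40$. Each component of $T$
has rank at most $n$, and ${\rm Tr}\,|\cdot|^q$ is subadditive for $q\leq 1$.
Thus
\be\label{hagedorn}
\sum_is_i^q\leq C\sum_j(1+\tau2^{-j})\,(2^{j/2}\epsilon_j)^q\leq C_1(1+\tau)\,.
\ee
Indeed, the terms with $2^j\leq1+\tau$ are at most $2(1+\tau)2^{-j(1-q/2)}$, and
the others are at most $2(1+\tau)^q2^{-jq/2}$.

Equation (\ref{hagedorn}) bounds the entropy by a linear function of the time
delay, and hence of the energy. This is Hagedorn growth. The constant $C_1$ does
not depend on $\kappa_0$, so the Boltzmann factor wins if we choose
$\kappa_0=1/(20C_1)$.

To make this precise, apply (\ref{product}) to an orthonormal eigenbasis $f_i$
of $|T|$. A basis of the particle Fock space is labeled by finite sets $I$ of
occupied modes. For $\|x\|\leq1$, the component of $\chi_Ee^{-H}\hat x$ labeled
by $I$ has norm at most $s_I=\prod_{i\in I}s_i$, and
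\[
\sum_Is_I^q=\prod_i(1+s_i^q)\leq Ce^{E/20}\,.
\]
So at most $Ce^{E/10}$ sets have $s_I>e^{-2E}$, and the remaining ones
contribute $\sum s_I^2\leq Ce^{-3E}$. Charge conjugation preserves $M_\Lambda$
and commutes with $H$, $Q$ and $\Delta$, so the same holds for antiparticles.
Finally, $\|(1-\chi_E)e^{-H}\|\leq e^{-E}$. We conclude that there are
projections $\Pi_E$ on $F$, independent of $\kappa\leq\kappa_0$, such that
\be\label{rank}
{\rm rank}\,\Pi_E\leq Ce^{E/5}\,,\qquad
\big\|\big((1-\Pi_E)\ot1\big)e^{-H}\hat x\big\|\leq Ce^{-E}\|x\|
\quad\text{for }x\in M_\Lambda\,.
\ee

\subsection{Measurements near the diamond}

The bound (\ref{rank}) controls only right-movers. The left-movers will be
controlled by the opposite wedge. Let $x\in N_\Lambda$ and $y\in\bar N_\Lambda$.
Then $\Sigma y\Sigma=U(-2,2)x'U(-2,2)^*$ for some $x'\in M_\Lambda$, and
$z=w^*xw-x$ also lies in $M_\Lambda$. Since $w$ commutes with $y$, equation
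(\ref{damp}) gives
\[
\varphi(xy)=\omega(zy)=\langle\Delta^{1/4}z^*\Om,\Delta^{-1/4}y\Om\rangle
=\langle e^{-H}\widehat{z^*},\ \Sigma e^{-H}\widehat{x'}\rangle\,.
\]
By (\ref{rank}), this bilinear form in $x$ and $y$ differs in norm by at most
$Ce^{-E}$ from
\[
\varphi_E(x,y)=\langle(\Pi_E\ot\Pi_E)e^{-H}\widehat{z^*},\
\Sigma e^{-H}\widehat{x'}\rangle\,,
\]
which has rank at most $Ce^{2E/5}$.

We now pass from products to joint measurements $X=\sum_ix_iy_i$. By Auerbach's
lemma, a bilinear form of rank $d$ and norm one is a sum of $d$ products
$\lambda\ot\mu$ of linear functionals of norm at most one. Since $M$ is a
factor, the operator norm on the algebraic tensor product of $M$ and $M'$ is a
$C^*$-norm, and it dominates the minimal one \cite[Sec.~IV.4]{Tak}. Therefore
$|\sum_i\lambda(x_i)\mu(y_i)|\leq\|X\|$. Apply this to each term of
$\varphi_E+\sum_{k\geq0}(\varphi_{E+k+1}-\varphi_{E+k})$. With Kaplansky's
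density theorem we get
\be\label{tele}
\|\varphi\|_{N_\Lambda\vee\bar N_\Lambda}\leq Ce^{2E/5}\|\varphi_E\|+Ce^{-3E/5}\,.
\ee

At fixed $E$ the first term vanishes as $\kappa\to0$. By (\ref{mod}), $SwS^*$
commutes with $N$, and $SwS^*\Om=w\Om$. Hence $z^*\Om=(w^*SwS^*-1)x^*\Om$. For
$\eta$ in the domain of $\Delta^{1/4}$ this gives
\[
|\langle\eta,\widehat{z^*}\rangle|\leq\|(Sw^*S^*w-1)\Delta^{1/4}\eta\|\,\|x\|\,,
\]
which tends to zero uniformly in $\|x\|\leq1$, because $S\to1$ strongly. Since
$\|\widehat{z^*}\|\leq2\|x\|$, the same convergence holds for every $\eta$. The
operator $(\Pi_E\ot\Pi_E)e^{-H}$ has finite rank and does not depend on
$\kappa$, so $\|\varphi_E\|\to0$. Taking $E$ large in (\ref{tele}), we obtain
\be\label{near}
\lim_{\kappa\to0}\|\varphi\|_{N_\Lambda\vee\bar N_\Lambda}=0
\qquad\text{for every }\Lambda\,.
\ee

\section{Removing the Soft Modes}\label{sec:soft}

It remains to show that distant modes are of little help in detecting $w$. In
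this section the constants $C$ depend only on $n$. We will prove the following.

\medskip\noindent{\bf Lemma.} {\it Let $\Y$ be $\bar N$ or $\bar N_\Lambda$. Let
$X=\sum_ix_iy_i$ be a finite sum, where $x_i\in N$ and $y_i\in\Y$ commute with
$\Gamma_R$. Then there is $\tilde X\in N_\Lambda\vee\Y$ with
$\|\tilde X\|\leq\|X\|$ and
\[
|\langle\xi,(X-\tilde X)\xi\rangle|\leq\varepsilon\|X\|\,,\qquad
\limsup_{\kappa\to0}\varepsilon\leq\frac{C}{\sqrt{\log\Lambda}}\,,
\]
for every $\xi=w_1\Om\ot w_2\Om$ with unitaries $w_1,w_2\in\E(-2,0)$. Here
$\varepsilon$ depends on $\xi$, $\Lambda$ and $\kappa$, but not on $X$. If $x_i$
and $y_i$ also commute with $\Gamma_L$, then $\tilde X$ lies in the algebra
generated by the elements of $N_\Lambda$ and $\Y$ that do so.}
\medskip

This gives (\ref{goal}). Apply the lemma first with $\Y=\bar N$, which cuts off
the right wedge. Then use Kaplansky's theorem, conjugate by $\Sigma$, and apply
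it with $\Y=\bar N_\Lambda$, which cuts off the other wedge. We find
\[
\limsup_{\kappa\to0}\|\varphi\|_{\mathcal C}\leq
\limsup_{\kappa\to0}\|\varphi\|_{N_\Lambda\vee\bar N_\Lambda}
+\frac{4C}{\sqrt{\log\Lambda}}\,.
\]
The first term on the right vanishes by (\ref{near}), and $\Lambda$ is
arbitrary.

\subsection{A time delay that ignores distant modes}

An incoming right-mover in $\bar N$ shifts every left-mover in that wedge, so it
does not belong to $\bar N_\Lambda$. This can be repaired by dressing it with a
truncated energy. In the {\it Appendix} we construct a self-adjoint operator
$P'\geq0$ on $F$ that commutes with $\Gamma$ and with $\F(-\infty,-3)$, and
satisfies
\be\label{Pprime}
e^{itP'}ye^{-itP'}=e^{itP}ye^{-itP}\qquad\text{for }y\in\F(-2,\infty),\ t\geq0\,.
\ee
Put $S_1=e^{i\kappa P\ot P'}$. Then
\be\label{S1}
S_1\big(\F^t(2,\infty)\ot1\big)S_1^*\subset\bar N_\Lambda\,.
\ee
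By (\ref{mod}), we have to check that the left side commutes with three
algebras. It commutes with $\F(-\infty,2)\ot1$ because $P'\geq0$. It commutes
with $S(1\ot\F^t(-2,\infty))S^*$ because (\ref{Pprime}) allows us to replace $S$
by $S_1$ there. It commutes with $1\ot\F^t(-\infty,-\Lambda)$ because $S_1$
does.

\subsection{A slow rotation}

Introduce $n$ auxiliary fermions $\tilde\psi$, with Fock space $\tilde F$ and
parity $\tilde\Gamma$. They do not contribute to $P$ or $Q$. On $F\ot\tilde F$
the fields $\Psi=(\psi\ot\tilde\Gamma,\ 1\ot\tilde\psi)$ are $2n$ free fermions,
with parity $\Gamma_{\rm tot}=\Gamma\ot\tilde\Gamma$.

We recall some facts about bilinears \cite{CR}. Let $A$ be a bounded
self-adjoint operator on test functions, whose block $A_{+-}$ between positive
and negative frequencies is Hilbert--Schmidt. Then
$\mathsf q(A)=\ :\!\Psi^*A\Psi\!:$ is essentially self-adjoint on states of
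finite particle number, it generates the rotation of the fields by $A$, and
$\|\mathsf q(A)\Om\|=\|A_{+-}\|_2$. If $A_m\to A$ strongly and
$\|(A_m-A)_{+-}\|_2\to0$, then $e^{i\mathsf q(A_m)}\to e^{i\mathsf q(A)}$
strongly.

Let $\varrho$ be the Pauli matrix $\sigma_2$ acting on the two halves of $\Psi$,
and let $\mathsf t_\sigma$ translate only the first half by $\sigma$. Take a
smooth real function $\beta$ that vanishes near $u=0$ and equals a single
constant for large $|u|$. With $\beta^\pm=\beta\one_{\R_\pm}$, put
\[
A(\beta,\sigma)=\beta^-\varrho
+\mathsf t_\sigma\,\beta^+\varrho\,\mathsf t_\sigma^*\,.
\]
In terms of the seminorms $\|\beta\|_s^2=\int|k|^{2s}|\hat\beta(k)|^2dk$ we have
\be\label{HS}
\|A(\beta,0)_{+-}\|_2\leq C\|\beta\|_{1/2}\,,\qquad
\|(A(\beta,\sigma)-A(\beta,0))_{+-}\|_2\leq C\sigma\|\beta^+\|_{3/2}\,.
\ee
Indeed, for $p>0>p'$ the first kernel is proportional to $\hat\beta(p-p')$. The
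second is bounded by a multiple of $\sigma(p-p')|\hat\beta^+(p-p')|$.

We use a profile that is spread over many scales, as in the usual proof of
strong additivity for current algebras \cite{W}. Let $\eta$ be a smooth step
function, equal to $0$ below $1/2$ and to $1$ above $1$, and set
\[
\beta_R(u)=\frac\pi2\,\eta\Big(\frac{\log|u|}{\log R}\Big)\,.
\]
The radial extension of $\beta_R$ to the upper half plane has Dirichlet integral
$C/\log R$, so $\|\beta_R\|^2_{1/2}\leq C/\log R$. Also
$\|\beta_R^+\|_{3/2}^2\leq\|\beta_R'\|_{L^2}\|\beta_R''\|_{L^2}\to0$ as
$R\to\infty$.

Define $V_\sigma=e^{i\mathsf q(A(\beta_\Lambda,\sigma))}$. On
$F\ot F\ot\tilde F$, let $V$ act as $V_\sigma$ on the first and third factors,
with $\sigma=\kappa P'$ evaluated in the second. By (\ref{HS}), $V\to V_0$
strongly as $\kappa\to0$. Moreover, $V_0$ commutes with $w_1\ot w_2$. So for
$\xi$ as in the lemma,
\be\label{Vsmall}
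\lim_{\kappa\to0}\|(V-1)\,\xi\ot\Om\|=\|(V_0-1)\Om\|
\leq\frac C{\sqrt{\log\Lambda}}\,.
\ee
The rotation thus hardly changes the state, although it completely exchanges
$\psi$ and $\tilde\psi$ at $u<-\Lambda$.

\subsection{The rotation respects the two wedges}

For $m\geq\Lambda^2$ the function $b_m=\beta_\Lambda-\beta_m$ has compact
support in $|u|\geq3$. Put
\[
L_m=e^{i\mathsf q(b_m^-\varrho)}\,,\qquad
R_m=S_1e^{i\mathsf q(b_m^+\varrho)}S_1^*\,,\qquad
R^t_m=S_1e^{i\mathsf q(b_m^+\varrho)\Gamma_{\rm tot}}S_1^*\,.
\]
At fixed $\sigma=\kappa P'\geq0$, the operators $L_m$ and $R_m$ are even and
localized on opposite half lines. So they commute, and their product is
$e^{i\mathsf q(A(b_m,\sigma))}$. By (\ref{HS}) and dominated convergence,
$L_mR_m\to V$ strongly as $m\to\infty$.

Write $\mathfrak B$ for the algebra of all bounded operators on $\tilde F$. Then
\be\label{member}
L_m\in N\vot\mathfrak B\,,\qquad R_m^t\in\bar N_\Lambda\vot\mathfrak B\,.
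\ee
For the first statement, note that $L_m$ commutes with
$\psi(g)\Gamma\ot1=(\psi(g)\ot\tilde\Gamma)\Gamma_{\rm tot}$ when $g$ is
supported in $(-2,\infty)$. So it lies in $\F(-\infty,-2)\vot\mathfrak B$. For
the second, let $g$ be supported in $(-\infty,2)$. The bilinear
$\mathsf q(b_m^+\varrho)$ commutes with $\psi(g)\ot\tilde\Gamma$ and
anticommutes with $\tilde\Gamma$. Hence
$\mathsf q(b_m^+\varrho)\Gamma_{\rm tot}$ commutes with $\psi(g)\ot1$. Its
exponential lies in $\F^t(2,\infty)\vot\mathfrak B$, and (\ref{S1}) applies.

Now let $x\in N$ and $y\in\Y$ commute with $\Gamma_R$. By (\ref{member}), $x$
commutes with $R_m^t$ and $y$ with $L_m$. On the subspaces
$\Gamma_{\rm tot}=\pm1$ we have $R_m^t=R_m^{\pm1}$, so $x$ also commutes with
$R_m$. Therefore the strong limits
\begin{align*}
x^\infty&=\lim_m L_mxL_m^*=VxV^*\,,\\
y^\infty&=\lim_m R^t_m\,y\,R_m^{t\,*}=V^{\pm1}yV^{\mp1}
\quad\text{on }\Gamma_{\rm tot}=\pm1
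\end{align*}
exist, and they lie in $N\vot\mathfrak B$ and $\Y\vot\mathfrak B$. For $g$
supported in $(-\infty,-\Lambda)$ the rotation angle is $\pi/2$, so
\[
V^*\psi(g)\Gamma_RV=\pm\tilde\psi(g)\tilde\Gamma\,\Gamma_R\,.
\]
The right side commutes with $x$ and $x^*$. It follows that in fact
$x^\infty\in N_\Lambda\vot\mathfrak B$.

The operator $X^\infty=\sum_ix_i^\infty y_i^\infty$ is the strong limit of
$(L_mR^t_m)X(L_mR_m^t)^*$, so its norm is at most $\|X\|$. Let $\tilde X$ be its
partial expectation value in the vacuum of $\tilde F$. Then
$\tilde X\in N_\Lambda\vee\Y$ and $\|\tilde X\|\leq\|X\|$. The vector
$\xi\ot\Om$ has $\Gamma_{\rm tot}=1$, and there $X^\infty=VXV^*$. So we may take
$\varepsilon=2\|(V-1)\xi\ot\Om\|$, which is bounded by (\ref{Vsmall}). All the
rotations commute with $\Gamma_L$, which gives the last statement. This proves
the lemma, and with it (\ref{goal}).

\section{Local Observables and the Minimal Length}\label{sec:local}

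\subsection{Large diamonds}

We first take $\B_R=\B_L=\E$, so that the Hilbert space is $\mathcal H=K\ot K$.
The commutant of $\A(O_2)$ is the restriction to $\mathcal H$ of a subalgebra of
$\mathcal C$, so the norm of $\varphi$ on it is at most
$\|\varphi\|_{\mathcal C}$. We use Uhlmann's theorem in the following form
\cite{Al}. If the states given by two unit vectors $\xi$ and $\Om$ differ on a
von Neumann algebra by $\delta$ in norm, then its commutant contains an operator
$A$ with $\|A\|\leq1$ and $\langle\xi,A\Om\rangle\geq1-\delta/2$. By
(\ref{goal}) there are thus operators
\be\label{Akappa}
A_\kappa\in\A(O_2)\,,\qquad\|A_\kappa\|\leq1\,,\qquad
A_\kappa\Om\to w\Om\quad\text{as }\kappa\to0\,.
\ee
This already shows that local observables exist. To obtain all states at one
fixed $\kappa$, we will produce the currents and then multiply them.

Let $e$ project onto the closure of $\bigcup_{r<3}\A(O_r)\Om$. It commutes with
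$\Sigma$ and with each $\A(O_r)$, $r<3$. By the Reeh--Schlieder argument it also
commutes with the Poincar\'e group. Namely, let $e\zeta=0$ and $A\in\A(O_r)$.
Then $\langle\zeta,U(a,b)A\Om\rangle$ vanishes for small $(a,b)$, and so
everywhere by positivity of the energy. Next,
$\langle\zeta,\Delta^{it}U(-3,3)A\Om\rangle$ vanishes for small $t$. It is
analytic in a strip because the translated operator lies in $M$, so it vanishes
for all $t$.

For $A\in\A(O_2)$, let $a$ be its partial expectation value in the left-moving
vacuum. Since $S=1$ on $K\ot\Om$, the operator $a$ commutes with
$\E(-\infty,-2)$ and $\E(2,\infty)$. Hence $a\in\E(-2,2)$. The vector
$a\Om\ot\Om$ is the $Q=0$ component of $A\Om$, so it lies in $e\mathcal H$.

We extract a current from $a$ by a scaling limit, in the spirit of \cite{FJ}.
Regard $a$ as an even element of $\F(-2,2)$, and use a basis of $2n$ Majorana
fields. An annihilation operator of momentum $p$ acts on $\F(-2,2)\Om$ as the
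graded commutator with a field smeared with $e^{ipu}\one_{(-2,2)}$. So the
$k$-fermion wave function of $a\Om$ is the expectation value of $k$ nested
graded commutators of bounded operators. It is bounded by $C^k\|a\|$ and
continuous down to zero momenta. For $k=2$ its value at zero momenta is an
antisymmetric matrix $\mu[a]$, which is a normal linear function of $a$.

Take $h\in C_c^\infty(0,\infty)$ and apply to
$\epsilon^{-1}h(P/\epsilon)a\Om\ot\Om$ the boost that multiplies right-moving
momenta by $1/\epsilon$. The vacuum component vanishes, and the components with
$k\geq4$ have total norm $O(\epsilon)$. As $\epsilon\to0$ the vector converges
to the two-fermion state with wave function $\mu[a]\,h(p_1+p_2)$. These states
are dense among those created from the vacuum by the current with generator
$\mu[a]$, and they all lie in $e\mathcal H$.

The algebra $\E(-2,0)$ is spanned by its unitaries and contains the fermion
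bilinears. So we can choose finitely many unitaries $w$ for which the $\mu[w]$
form a basis of the antisymmetric matrices. The operators $a_\kappa$ obtained
from (\ref{Akappa}) converge strongly to $w$, because they are bounded and $\Om$
is separating for $\E(-2,2)$. Hence the matrices $\mu[a_\kappa]$ still form a
basis for some $\kappa=\kappa_1>0$, which we now fix. It follows that
$e\mathcal H$ contains $j(g)\Om\ot\Om$ for every $so(2n)$ current $j$. By the
symmetry $\Sigma$ it also contains $\Om\ot j(g)\Om$.

Let $\Phi$ be $j(g)\ot1$ with real $g\in C_c^\infty(\R_-)$, or $S(1\ot j(g))S^*$
with real $g\in C_c^\infty(\R_+)$. This self-adjoint operator is affiliated with
$M$, and $\Phi\Om\in e\mathcal H$. By the usual energy bounds for currents,
$\Phi$ preserves the space $\mathcal D$ of smooth vectors for $H$, and so does
$e$. Take $\zeta\in\mathcal D$ with $e\zeta=0$, and $A\in\A(O_r)$ with $r<3$.
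For an open set of translations $U$ we have $UAU^*\in M'$, and then
\[
\langle\Phi\zeta,UA\Om\rangle=\langle\zeta,UAU^*\Phi\Om\rangle=0\,.
\]
By positivity of the energy the left side vanishes for all $U$, so
$e\Phi\zeta=0$. Since $\Phi$ is symmetric, it preserves $e\mathcal D$.

Thus $e\mathcal H$ contains every vector $S(X_1\Om\ot X_2\Om)$, where $X_1$ and
$X_2$ are polynomials in currents supported in $\R_-$ and $\R_+$. These vectors
span a dense subspace, so $e=1$ and $\A(O_3)\Om$ is dense. By rescaling and
Poincar\'e covariance, the same holds for any $\ell_s$ and any diamond with
\[
|O|\geq c\,\ell_s\,,\qquad c=6/\sqrt{\kappa_1}\,.
\]

Finally, let $\B_R$ and $\B_L$ be subnets of $\E$, and let $\pi$ project onto
$K_R\ot K_L$. It commutes with $S$ and with both subnets. So if $A$ is localized
in $O$ in the theory built on $\E$, then $\pi A\pi$ is localized in $O$ in the
smaller theory. The vectors $\pi A\Om$ are dense in $K_R\ot K_L$. This proves
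the first part of the theorem.

\subsection{Null segments}

Now let the diamond degenerate to a null segment, say $v_1=v_2=0$. The other
case is symmetric. As in \cite{LS}, we obtain a vacuum projection as a weak
limit of operators outside it.

Choose $y$ and $y'$ in $\B_L$, localized in bounded subintervals of $\R_+$ and
$\R_-$, with $\omega(yy')\neq\omega(y)\omega(y')$. This is possible by the
Reeh--Schlieder property. Let $y_\rho$ and $y'_\rho$ be their images under the
dilation $v\to\rho v$. Then $S(1\ot y_\rho)S^*(1\ot y'_\rho)$ commutes with
$\A(O)$.

As $\rho\to0$, a local operator dilated to a point converges weakly to its
vacuum expectation value. On the subspace $P=0$ our operator therefore tends to
$\omega(yy')$. At any $P>0$ its two factors shrink to different points, a
distance $\kappa P$ apart, and the split property gives the limit
$\omega(y)\omega(y')$. The two limits differ, so the projection onto $P=0$
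commutes with $\A(O)$.

For $A\in\A(O)$ we then have $A\Om=\Om\ot a\Om$, where $a$ is the partial
expectation value in the right-moving vacuum. The operator $a$ commutes with
both $\B_L(\R_+)$ and $\B_L(\R_-)$, so it is a constant. Since $\Om$ is
separating, $A$ is a constant as well. This completes the proof of the theorem.

\section{Conclusions, Speculations and Future Directions}

The phase $e^{is\ell_s^2/4}$ is the $S$-matrix of a theory with exactly local
observables. Neither an unbounded time delay nor Hagedorn growth prevents their
existence. The expectation of \cite{DFG} is therefore false for regions that are
large in string units. It is true for regions of zero proper size. We have not
constructed pointlike fields, and our result is compatible with the absence of a
local energy-momentum tensor.

The proof does not give a numerical value of $c$, and it says nothing about
$0<|O|<c\,\ell_s$. The count of states converges only above a length set by the
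Hagedorn bound (\ref{hagedorn}). It is tempting to speculate that the local
algebras become trivial below a size of the order of the inverse Hagedorn
temperature. That would give a sharp form of the string uncertainty principle of
\cite{DFG}, but we have not shown it.

Our observables come from an existence argument, and it would be interesting to
find their form factors. Another open question concerns other seed theories,
such as massive ones or chiral algebras that do not embed in free fermions.
Fermions entered through the estimate (\ref{product}) and through the rotation
of section~\ref{sec:soft}, and a general treatment would need a replacement for
both.

\appendix
\section*{Appendix: Construction of the Truncated Energy}
\addcontentsline{toc}{section}{Appendix: Construction of the Truncated Energy}

Let $\Theta(f)$ be the stress tensor of the fermions on $F$, smeared with $f$
and normalized by $\Theta(1)=P$. Choose a smooth function $h$ that vanishes on
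$(-\infty,-3]$ and equals $1$ on $[-2,\infty)$. We want $P'$ to be $\Theta(h^2)$
plus a constant. Some care is needed, because $h^2\partial_u$ is not a smooth
vector field at infinity.

With the step function $\eta$ of section~\ref{sec:soft}, set
$h_m(u)=h(u)(1-\eta(u/m))$. This has compact support, and the quantum energy
inequality \cite{FH} gives
\[
\Theta(h_m^2)\geq-\frac{n}{12\pi}\int du\,h_m'(u)^2\geq-C_0\,,
\]
with $C_0$ independent of $m$.

To take the limit we use a result of Carpi and Weiner \cite[Sec.~4]{CW}. Suppose
a real vector field on the circle has Fourier coefficients with
$\sum_k(1+|k|^{3/2})|f_k|<\infty$. Then $\Theta(f)$ is essentially self-adjoint
on the domain of $L_0$, and $\|\Theta(f)(1+L_0)^{-1}\|$ is bounded by a multiple
of this sum.

On the circle, $\partial_u$ vanishes quadratically at $u=\infty$. So
$(h^2-h_m^2)\partial_u$ is a $C^1$ vector field of size $O(m^{-2})$, supported
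on an arc of length $O(m^{-1})$. Its second derivative has bounded variation,
uniformly in $m$. Its Fourier coefficients are therefore at most
$C\min(m^{-3},|k|^{-3})$, and the sum above is $O(m^{-1/2})$. It follows that
$\Theta(h_m^2)\to\Theta(h^2)$ on a core, and hence that
$e^{it\Theta(h_m^2)}\to e^{it\Theta(h^2)}$ strongly.

The lower bound survives this limit, so $P'=\Theta(h^2)+C_0$ is positive. Each
$e^{it\Theta(h_m^2)}$ commutes with $\Gamma$ and moves the fields along
$h_m^2\partial_u$. It fixes the fields supported in $(-\infty,-3)$. For $t\geq0$
and a given test function with compact support in $(-2,\infty)$, it acts as the
translation by $t$ once $m$ is large enough. Passing to the limit gives
(\ref{Pprime}) and the other stated properties of $P'$.

\end{document}
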